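\documentclass[12pt]{amsart}

\usepackage[text={420pt,650pt},centering]{geometry}
\usepackage{amssymb,esint,mathtools,microtype}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Rd}{\mathbb{R}^d}
\newcommand{\Zd}{\mathbb{Z}^d}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\ep}{\varepsilon}
\newcommand{\err}{\mathcal{E}}
\newcommand{\Ab}{\overline{A}}
\newcommand{\Tb}{\overline{T}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator*{\osc}{osc}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Optimal corrector estimates in nondivergence form]{A short proof of the optimal corrector estimates for random elliptic equations in nondivergence form}
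\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Armstrong and Lin on the optimal size of the approximate correctors for linear elliptic equations in nondivergence form. We apply resolvents of dyadically increasing scale to the coefficient field, compare each one to the homogenized resolvent, and sum the errors by induction. The argument needs no prior rate of homogenization, large-scale regularity, bounds on the random Green's function or Efron--Stein inequality. It also gives a stronger statement: a finite range of dependence suffices, and the stochastic integrability is almost Gaussian.
\end{abstract}

\keywords{stochastic homogenization, correctors, error estimate, resolvent}
\subjclass[2010]{35B27, 35B45, 35J15}

\maketitle

\section{Introduction}

\subsection{Motivation and informal summary of results}

Let $A$ be a stationary random field of uniformly elliptic symmetric matrices on $\Rd$, $d\geq2$. On large scales the operator $\tr(A(x)D^2)$ behaves like $\tr(\Ab D^2)$ for a deterministic matrix $\Ab$; see~\cite{PV,Y}. The speed of this convergence is measured by the \emph{approximate correctors}. For a symmetric matrix $M$ and $\ep>0$, these are the bounded solutions of
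\begin{equation}\label{e.corrector}
\ep^2\phi_\ep-\tr\big(A(x)(M+D^2\phi_\ep)\big)=0\quad\text{in }\Rd .
\end{equation}
The homogenized matrix is characterized by the convergence in probability
\begin{equation}\label{e.limit}
\ep^2\phi_\ep(0)\to\tr(\Ab M)\quad\text{as }\ep\to0 .
\end{equation}
We prove that the error in~\eqref{e.limit} is at most of order
\begin{equation}\label{e.rate}
\err(\ep):=\begin{cases}
\ep & \text{if } d=2,\\
\ep^{3/2} & \text{if } d=3,\\
\ep^2|\log\ep|^{1/2} & \text{if } d=4,\\
\ep^2 & \text{if } d>4,
\end{cases}
\end{equation}
and that, for each $s<2$, it exceeds $t\err(\ep)$ with probability at most $C\exp(-t^s)$.

\smallskip

This contains the main theorem of Armstrong and Lin~\cite[Theorem~1.1]{AL}. Their statement has $s=\frac12+\delta$ for some $\delta>0$ and an extra factor $|\log\ep|$ when $d=2$, and it assumes that $A$ is a local function of i.i.d.\ variables. Our purpose is to give a simpler proof. The improvements come with the method.

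\subsection{Method of proof and comparison to previous works}

The proof in~\cite{AL} starts from the algebraic rate of homogenization of Armstrong and Smart~\cite{AS}. From it, Armstrong and Lin derive a large-scale $C^{1,1}$ theory and, by separate barrier constructions for $d=2$ and $d>2$, bounds on the Green's function. These yield a sensitivity estimate for $\phi_\ep$, which is inserted into a stretched exponential Efron--Stein inequality. Guo and Tran~\cite{GT1,GT2} developed this strategy for balanced random walks in i.i.d.\ environments. They obtained the optimal decay of the semigroup for $d\geq3$, and rates for ergodic averages which correspond to~\eqref{e.rate}, with no logarithm for $d=2$. Under a finite range of dependence alone, the rates we know of are algebraic with a small exponent~\cite{AS,AFL,HM}. The problem of reaching the optimal ones by renormalization is raised in~\cite{AL,AFL}.

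\smallskip

We use none of the five ingredients just listed. Let $T_r:=(1-r^2\tr(AD^2))^{-1}$, let $\Tb_r$ be the same operator for $\Ab$, and set $\bb:=A-\Ab$. The quantity to be estimated is $T_{1/\ep}\bb$. By the resolvent identity, it is a convex combination of the fields
\[
v_k:=T_{r_k}\cdots T_{r_1}T_{r_0}\bb,\qquad r_k=2^kr_0 .
\]
Write $v_k=\Tb_{r_k}v_{k-1}+e_k$. The proof consists of two observations.
\begin{enumerate}
\item Each $e_j$ is almost independent over distances larger than $r_j$, and $v_k$ is a sum of \emph{deterministic} convolutions of $e_0,\dots,e_k$. The $j$th convolution gains the central limit factor $2^{-(k-j)d/2}$.
\item The error $e_k$ is essentially quadratic in the earlier $v_j$. The reason is the identity
\begin{equation}\label{e.second}
(T_r-\Tb_r)g=T_r\big[\tr(\bb\,r^2D^2\Tb_rg)\big].
\end{equation}
The Hessian varies only on scale $r$, so $\bb$ may be replaced by its small average $T_\rho\bb$, with $\rho\ll r$. No derivative of a corrector appears.
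\end{enumerate}
Together they give $|v_k|\lesssim2^{-kd/2}$ by one induction, in all dimensions at once. To start the induction we need only the limit~\eqref{e.limit}, uniformly in the law of $A$, and we include a short proof of this.

\smallskip

The overall plan is due to Gloria and Otto~\cite{GO}, who treat divergence form equations. They compare the heterogeneous and homogenized semigroups scale by scale, sum the approximately local errors, and anchor the argument in a qualitative result which is uniform in the law. Armstrong, Kuusi and Mourrat~\cite{AKM} obtained similar results by a variational renormalization. Our contribution is to show that in nondivergence form the analytic part of this plan reduces to one pointwise inequality, Proposition~\ref{p.onestep}. Freezing the Hessian in~\eqref{e.second} is a resolvent version of the perturbed test function method~\cite{E}. Bounding the deterministic error by the random error through the Alexandrov--Bakelman--Pucci (ABP) estimate is an idea from~\cite[Section~6]{AL}. The quantitative strong maximum principle, on which Section~\ref{s.qual} rests, was used for homogenization in~\cite{CSW,CS}.

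\subsection{Assumptions}

Fix $d\geq2$, $0<\lambda\leq\Lambda$ and $\ell\geq1$. Let $\Omega$ be the set of uniformly H\"older continuous maps $A$ from $\Rd$ to the symmetric matrices with eigenvalues in $[\lambda,\Lambda]$. No estimate will depend on the H\"older exponent or seminorm. For a Borel set $U\subseteq\Rd$, let $\F(U)$ be the $\sigma$-algebra generated by the maps $A\mapsto A(x)$, $x\in U$. We consider a probability measure $\P$ on $(\Omega,\F(\Rd))$ such that:
\begin{itemize}
\item[(P1)] $\P$ is invariant under $A\mapsto A(\cdot+z)$ for every $z\in\Zd$;
\item[(P2)] $\F(U)$ and $\F(V)$ are independent whenever $\dist(U,V)>\ell$.
\end{itemize}
Hypothesis (P3) of~\cite{AL} requires $A$ to be a translation-equivariant function of an i.i.d.\ family indexed by $\Zd$, with $A|_U$ determined by the variables within distance $\ell/2$ of $U$. It implies (P1) and (P2).

\subsection{Statement of main result}

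\begin{theorem}\label{t.main}
Assume \textup{(P1)} and \textup{(P2)}, and let $s\in(0,2)$. There exists $C(s,d,\lambda,\Lambda,\ell)<\infty$ such that, for all $|M|\leq1$ and $\ep\in(0,\frac12]$,
\[
\E\bigg[\exp\bigg(\Big(\frac1{\err(\ep)}\sup_{x\in B_{\sqrt d}}\big|\ep^2\phi_\ep(x)-\tr(\Ab M)\big|\Big)^{s}\bigg)\bigg]\leq C .
\]
\end{theorem}

Since a constant factor in $\err(\ep)$ can be absorbed by decreasing $s$, this gives \cite[Theorem~1.1]{AL} with any $\delta\in(0,\frac32)$.

\subsection{Outline of the paper}

Section~\ref{s.prelim} collects elementary facts about resolvents and averages of local random fields. Section~\ref{s.qual} proves the uniform version of~\eqref{e.limit}, and Section~\ref{s.onestep} estimates~\eqref{e.second}. The induction and the proof of Theorem~\ref{t.main} are in Section~\ref{s.optimal}.

\section{Preliminaries}\label{s.prelim}

Until the final proof of Theorem~\ref{t.main}, the constants $C,c>0$ depend only on $(d,\lambda,\Lambda)$ and on the exponents $s,\beta$ when these are present. In particular they do not depend on $\ell$. We write $L:=\tr(A(x)D^2)$ and denote by $C_b$ the bounded continuous functions on $\Rd$. Operators act on matrix fields entry by entry. Solutions belong to $W^{2,p}_{\rm loc}$ for all $p<\infty$.

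\subsection{Classical estimates}

Besides standard solvability theory, we use four deterministic facts.
\begin{itemize}
\item[(E1)] \emph{ABP estimate} \cite[Theorem~9.1]{GiT}. If $u-Lu\leq f$ in $B_K$ and $u\leq0$ on $\partial B_K$, then $u\leq C_K\|f_+\|_{L^d(B_K)}$ in $B_K$, with $C_K=C_K(K,d,\lambda)$.
\item[(E2)] \emph{Krylov--Safonov estimate} \cite[Corollary~9.24]{GiT}. There is an exponent $\sigma(d,\lambda,\Lambda)\in(0,1)$ such that
\[
\|u\|_{C^{0,\sigma}(B_4)}\leq C\big(\|u\|_{L^\infty(B_8)}+\|Lu\|_{L^d(B_8)}\big).
\]
\item[(E3)] \emph{Krylov's quantitative strong maximum principle} (see \cite[Section~1 and Theorem~3.1]{S}). There is $q(d,\lambda,\Lambda)\in(0,1]$ such that, if $u\geq0$ and $Lu\leq0$ in $B_2$, then $\int_{B_1}(-Lu)^q\leq Cu(0)^q$.
\item[(E4)] \emph{Schauder estimate} \cite[Corollary~6.3 and Theorem~9.19]{GiT}. If $A$ is constant, then
\[
\|D^2u\|_{C^{0,\sigma}(B_1)}\leq C\big(\|u\|_{L^\infty(B_2)}+\|u-Lu\|_{C^{0,\sigma}(B_2)}\big).
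\]
\end{itemize}

\subsection{Resolvents}

Fix $\kappa(d,\Lambda)\in(0,1]$ so small that
\begin{equation}\label{e.barrier}
w(x):=\exp\big(\kappa\sqrt{1+|x|^2}\big)\quad\text{satisfies}\quad Lw\leq\tfrac12w\quad\text{for all }A\in\Omega .
\end{equation}
For $f\in C_b$ and $r>0$, let $T_rf$ be the bounded solution of $u-r^2Lu=f$ in $\Rd$. It is obtained as a limit of solutions of Dirichlet problems in large balls \cite[Theorems~9.11 and~9.15]{GiT}. Comparison with small multiples of $w(\cdot/r)$ shows that it is unique and that $T_r$ preserves order. Also $T_r1=1$. The solution is stable under bounded, locally uniform convergence of $A$ and $f$, so all fields below are jointly measurable in $(x,A)$. In this notation,~\eqref{e.corrector} reads
\begin{equation}\label{e.dictionary}
\ep^2\phi_\ep=\tr(M\,T_{1/\ep}A).
\end{equation}
Uniqueness gives the resolvent identity: for $\rho\leq r$ and $\theta=\rho^2/r^2$,
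\begin{equation}\label{e.resolvent}
T_r=\theta T_\rho+(1-\theta)T_rT_\rho,\qquad T_rT_\rho=T_\rho T_r .
\end{equation}

Let $\pi_r$ be the probability density proportional to $(1+|x|/r)^{-2d}$, and define the local $L^d$ average
\[
\av{f}_r:=\big(\pi_r*|f|^d\big)^{1/d}.
\]
It is subadditive in $f$ and satisfies $\av{1}_r=1$ and
\begin{equation}\label{e.slow}
\av{f}_{r/2}\leq2\av{f}_r,\qquad \av{f}_r(y)\leq\big(1+|y-x|/r\big)^2\av{f}_r(x).
\end{equation}
The next lemma restates (E1)--(E3) for $T_r$. Part (i) is a form of Krylov's estimate~\cite[Chapter~2]{K}.

\begin{lemma}\label{l.T}
There exists $c_0(d,\lambda,\Lambda)\in(0,1)$ such that the following hold for all $A\in\Omega$, $r>0$, $x\in\Rd$ and $f,g\in C_b$.
\begin{itemize}
\item[(i)] If $|f|\leq(1+|\cdot-x|/r)^2g$, then $|T_rf(x)|\leq C\av{g}_r(x)$.
\item[(ii)] $\|T_rf\|_{L^\infty(B_{4r}(x))}+r^\sigma[T_rf]_{C^{0,\sigma}(B_{4r}(x))}\leq C\av{f}_r(x)$.
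\item[(iii)] If $0\leq f\leq1$ and $\fint_{B_{r/2}(x)}f\geq\frac14$, then $T_rf(x)\geq c_0$.
\end{itemize}
\end{lemma}

\begin{proof}
By scaling and translation, take $r=1$ and $x=0$. Set $u:=T_1f$.

(i) Let $S:=\sup_y(1+|y|)^{-4}|u(y)|<\infty$. Apply (E1) in $B_K(y)$ to the functions $\pm u-e^{-\kappa K}w(\cdot-y)\sup_{B_K(y)}|u|$. This gives
\begin{align*}
|u(y)|&\leq C_K\|f\|_{L^d(B_K(y))}+Ce^{-\kappa K}\sup_{B_K(y)}|u|\\
&\leq C(1+|y|)^4(1+K)^4\big(C_K\av{g}_1(0)+e^{-\kappa K}S\big).
\end{align*}
Fixing $K$ with $C(1+K)^4e^{-\kappa K}\leq\frac12$, we get $|u(0)|\leq S\leq C\av{g}_1(0)$.

(ii) By (i) and~\eqref{e.slow}, $|u|\leq C\av{f}_1(0)$ in $B_8$. Now apply (E2), using $Lu=u-f$.

(iii) In the ball $B_2$ of $\R^{d+1}$, the function $\tilde u(y,t):=u(y)\cos(t/2)$ is nonnegative and satisfies $-(L+4\partial_t^2)\tilde u=f(y)\cos(t/2)\geq0$. By (E3) in dimension $d+1$, we have $u(0)^q\geq c\int_{B_{1/2}}f^q\geq c\int_{B_{1/2}}f\geq c$.
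\end{proof}

\subsection{Averages of local fields}

For a random variable $X$ and $s\in(1,2]$, set
\[
\|X\|_d:=\E[|X|^d]^{1/d},\qquad \|X\|_{\psi_s}:=\sup_{p\geq d}\,p^{-1/s}\,\E[|X|^p]^{1/p}.
\]
The second norm is equivalent to $\inf\{a>0:\E[\exp(|X/a|^s)]\leq2\}$. The norm of a random field $f=f(x,A)$ is defined as the supremum over $x$ of the norms of $f(x)$. Lemma~\ref{l.T}(i) and Minkowski's inequality give, in each of these norms,
\begin{equation}\label{e.bounded}
\|\av{f}_r\|\leq\|f\|\qquad\text{and}\qquad\|T_rf\|\leq C\|f\| .
\end{equation}

The only concentration inequality we need is the standard one for independent centered variables:
\begin{equation}\label{e.sum}
\Big\|\sum_iX_i\Big\|_{\psi_s}\leq C\Big(\sum_i\|X_i\|_{\psi_s}^2\Big)^{1/2}.
\end{equation}
We recall the reason. Put $a_i:=\|X_i\|_{\psi_s}$ and $s':=s/(s-1)\geq2$, and normalize $\sum_ia_i^2=1$. Then $\log\E[e^{tX_i}]\leq C(|a_it|^2+|a_it|^{s'})$, by Taylor's formula if $|a_it|\leq1$ and by Young's inequality otherwise. The sum over $i$ is at most $C(t^2+|t|^{s'})$, and Chebyshev's inequality gives~\eqref{e.sum}.

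\smallskip

We call a random field $f$ \emph{$r$-local} if $|f|\leq C$ and, for all $x\in\Rd$, $R>0$ and $A,A'\in\Omega$,
\[
A=A'\text{ in }B_R(x)\quad\Longrightarrow\quad|f(x,A)-f(x,A')|\leq Ce^{-\kappa R/r}.
\]
In every application, $C$ depends only on $(d,\lambda,\Lambda)$. The property is preserved under differences and under composition with Lipschitz functions.

\begin{lemma}\label{l.local}
The field $T_rT_{r/2}\cdots T_{r/2^k}A$ is $r$-local, uniformly in $r>0$ and $k\geq0$. This remains true if the factor $T_r$ is replaced by the resolvent at scale $r$ of a fixed constant matrix in $\Omega$.
\end{lemma}

\begin{proof}
Let $A=A'$ in $B_R$ and put $\rho_j:=2^{j-k}r$. Fix a matrix entry, and let $D_j$ be the difference between its values for $A$ and $A'$ after the factors of scales $\rho_0,\dots,\rho_j$ have been applied. Then $|D_j|\leq2\Lambda$ and
\[
(1-\rho_j^2L)D_j=D_{j-1}\quad\text{in }B_R,\qquad D_{-1}:=0 .
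\]
For the second statement, $L$ has constant coefficients when $j=k$. The function $W:=2\Lambda e^{-\kappa R/r}w(\cdot/r)$ is at least $2\Lambda$ on $\partial B_R$, and $(1-\rho_j^2L)W\geq(1-\frac124^{j-k})W$ by~\eqref{e.barrier}. Comparison and induction on $j$ give
\[
|D_k|\leq W\prod_{j=0}^k\big(1-\tfrac124^{j-k}\big)^{-1}\leq3W\quad\text{in }B_R.
\]
Evaluate this at the origin.
\end{proof}

\begin{lemma}\label{l.clt}
Let $s\in(1,2]$, $\beta\in(0,1)$ and $r\geq\ell$. If $f$ is $r$-local and $K\in L^1\cap L^2(\Rd)$ is deterministic, then
\[
\big\|K*(f-\E f)\big\|_{\psi_s}\leq Cr^{d/2}\|K\|_{L^2}\,\|f\|_{\psi_s}^\beta .
\]
In particular, $\|K*(f-\E f)\|_{\psi_2}\leq Cr^{d/2}\|K\|_{L^2}$.
\end{lemma}

\begin{proof}
Fix $x$ and tile $\Rd$ by a grid of cubes $Q$ of side $r$. Set
\[
X_Q:=\int_QK(x-y)f(y)\,dy,\qquad m_Q:=\int_Q|K(x-y)|\,dy,
\]
so that $\sum_Qm_Q^2\leq r^d\|K\|_{L^2}^2$. For $n\geq1$ let $Q^n$ be the concentric closed cube of side $(2n+1)r$, and put $X_Q^n:=\E[X_Q\,|\,\F(Q^n)]$. Put also $X^0_Q:=\E X_Q$.

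Composing $A$ with the nearest point projection onto $Q^n$ changes $X_Q$ by at most $Ce^{-\kappa n}m_Q$ and makes it $\F(Q^n)$-measurable. Hence $|X_Q-X_Q^n|\leq Ce^{-\kappa n}m_Q$ almost surely; for $n=0$ this is trivial. Since conditional expectations also contract the norm,
\[
\|X_Q^n-X_Q^{n-1}\|_{\psi_s}\leq Cm_Q\min\big\{\|f\|_{\psi_s},e^{-\kappa n}\big\}\leq Cm_Q\|f\|_{\psi_s}^\beta e^{-(1-\beta)\kappa n}.
\]
These increments are centered. For fixed $n$, the cubes split into $(2n+3)^d$ classes in each of which the $Q^n$ are at mutual distance at least $2r>\ell$. Within a class the increments are independent by (P2). Applying~\eqref{e.sum} to each class, we obtain
\[
\Big\|\sum_Q(X_Q-\E X_Q)\Big\|_{\psi_s}\leq Cr^{d/2}\|K\|_{L^2}\|f\|_{\psi_s}^\beta\sum_{n\geq1}n^de^{-(1-\beta)\kappa n}.\qedhere
\]
\end{proof}

\section{Uniform qualitative homogenization}\label{s.qual}

In this section we prove~\eqref{e.limit}, with no rate but uniformly in $\P$. The idea is that passing to a much larger scale removes a fixed fraction of the range of typical values of $T_rA$. By~\eqref{e.dictionary}, the matrix constructed here is the homogenized matrix.

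\begin{proposition}\label{p.qual}
There is a constant matrix $\Ab\in\Omega$ with the following property. For each $\eta>0$ there exists $R_0(\eta)$, depending only on $(\eta,d,\lambda,\Lambda,\ell)$, such that
\[
\|T_RA-\Ab\|_d\leq\eta\quad\text{for all }R\geq R_0(\eta).
\]
\end{proposition}

\begin{proof}
Let $u_r$ be a fixed entry of $T_rA$. Call $h>0$ \emph{admissible} if, for each $\eta>0$, there is $r\geq\ell$ with this property: for every $\P$ satisfying (P1) and (P2), some closed interval $I\subseteq[-\Lambda,\Lambda]$ of length $h$ satisfies $\|\dist(u_r,I)\|_d\leq\eta$. Clearly $2\Lambda$ is admissible.

\smallskip

\emph{Step 1.} We show that if $h$ is admissible, then so is $(1-c_0)h$. Take $\eta$, $r$ and $I=[t,t+h]$ as in the definition, and write the projection of $u_r$ onto $I$ as $g=t+hf$, with $0\leq f\leq1$. For $R\geq r$,~\eqref{e.resolvent} and~\eqref{e.bounded} give
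\[
\|u_R-T_Rg\|_d\leq C(r/R)^2+\|T_R(u_r-g)\|_d\leq C(r/R)^2+C\eta .
\]
The function $\E f$ is $\Zd$-periodic. Suppose its mean is at least $\frac12$; the other case is symmetric, with $1-f$ in place of $f$. For $R\geq C$ and every $x$, we then have $\fint_{B_{R/2}(x)}\E f\geq\frac13$. As $g$ is $r$-local, Lemma~\ref{l.clt} and Chebyshev's inequality yield
\[
\P\Big[\fint_{B_{R/2}(x)}f<\tfrac14\Big]\leq Ch^{-2}(r/R)^d .
\]
We always have $T_Rg(x)\in I$. Outside the above event, Lemma~\ref{l.T}(iii) puts $T_Rg(x)$ in $I':=[t+c_0h,t+h]$. Therefore
\[
\|\dist(u_R,I')\|_d\leq C\eta+C(r/R)^2+Ch^{1-2/d}\,r/R .
\]
For small $\eta$ and $R:=r/\eta$, which does not depend on $\P$, the right side is at most $C\eta$. This proves the claim.

\smallskip

\emph{Step 2.} The conclusion. By Step~1 there are arbitrarily small admissible numbers. So for each $\eta>0$ there are $r(\eta)$, independent of $\P$, and $t_\eta\in\R$ with $\|u_{r(\eta)}-t_\eta\|_d\leq\eta$. By~\eqref{e.resolvent} and~\eqref{e.bounded}, $\|u_R-t_\eta\|_d\leq C\eta$ for all $R\geq r(\eta)$. Hence $|t_\eta-t_{\eta'}|\leq C(\eta+\eta')$, so $t_\eta$ has a limit $\bar t$ as $\eta\to0$, and $\|u_R-\bar t\|_d\leq C\eta$ for $R\geq r(\eta)$. This defines the entries of $\Ab$. Each $T_RA(x)$ is symmetric with eigenvalues in $[\lambda,\Lambda]$, so the same holds for $\Ab$.
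\end{proof}

\section{Resolvent comparison estimate}\label{s.onestep}

From now on $\bb:=A-\Ab$, and $\Tb_r$ is the resolvent associated with $\Ab$. The following deterministic inequality is the main point of the paper. It says that the \emph{relative} homogenization error at scale $r$ is controlled by $T_\rho\bb$ at any smaller scale.

\begin{proposition}\label{p.onestep}
For all $A\in\Omega$, $f\in C_b$ and $0<\rho\leq r$, we have, pointwise in $\Rd$,
\[
\big|(T_r-\Tb_r)T_{r/2}f\big|\leq C\big(\av{T_\rho\bb}_r+(\rho/r)^\sigma\big)\av{f}_r .
\]
\end{proposition}

\begin{proof}
Set $g:=T_{r/2}f$, $F:=r^2D^2\Tb_rg$ and $N:=\av{f}_r$.

\smallskip

\emph{Step 1.} We show that $F$ is nearly constant on scale $\rho$. By Lemma~\ref{l.T}(ii) and~\eqref{e.slow},
\[
\|g\|_{L^\infty(B_{2r}(x))}+r^\sigma[g]_{C^{0,\sigma}(B_{2r}(x))}\leq CN(x)\quad\text{for all }x.
\]
In particular $|g|\leq C(1+|\cdot-x|/r)^2N(x)$, so Lemma~\ref{l.T}(i), applied to $\Ab$, gives $|\Tb_rg|\leq CN$. By (E4),
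\[
|F(x)|+r^\sigma[F]_{C^{0,\sigma}(B_r(x))}\leq CN(x).
\]
Using the H\"older bound when $|y-x|<r$ and~\eqref{e.slow} otherwise, we deduce that
\begin{equation}\label{e.freeze}
|F(y)-F(x)|\leq CN(x)(\rho/r)^\sigma\big(1+|y-x|/\rho\big)^2\quad\text{for all }x,y .
\end{equation}

\smallskip

\emph{Step 2.} We average first on scale $\rho$ and then on scale $r$. Let $h:=T_\rho[\tr(\bb F)]$. At a point $y$, write $F=F(y)+(F-F(y))$. By~\eqref{e.freeze} and Lemma~\ref{l.T}(i) at scale $\rho$,
\begin{equation}\label{e.h}
|h(y)|\leq CN(y)\big(|T_\rho\bb(y)|+(\rho/r)^\sigma\big).
\end{equation}
Since $(1-r^2L)\Tb_rg=g-\tr(\bb F)$, the identity~\eqref{e.second} holds. With $\theta=\rho^2/r^2$, it gives by~\eqref{e.resolvent}
\[
(T_r-\Tb_r)g=T_r[\tr(\bb F)]=\theta h+(1-\theta)T_rh .
\]
The first term satisfies $\theta|h|\leq C(\rho/r)^2N$. For the second,~\eqref{e.h},~\eqref{e.slow} and Lemma~\ref{l.T}(i) give $|T_rh|\leq CN\big(\av{T_\rho\bb}_r+(\rho/r)^\sigma\big)$.
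\end{proof}

\section{Optimal scaling for the approximate correctors}\label{s.optimal}

Fix $s\in(1,2)$ and abbreviate $\|\cdot\|:=\|\cdot\|_{\psi_s}$. If $g$ is continuous and $\Zd$-periodic, then so is $\Tb_rg$, and Lemma~\ref{l.T}(ii) applied to $g-g(0)$ gives $\osc\Tb_rg\leq Cr^{-\sigma}\osc g$ for $r\geq\sqrt d$. Hence there is $C_0(d,\lambda,\Lambda)$ such that, for these $g$,
\begin{equation}\label{e.periodic}
\osc\Tb_rg\leq2^{-d}\osc g\quad\text{whenever }r\geq C_0 .
\end{equation}
Let $H\geq1$ be a constant to be chosen in Proposition~\ref{p.decay}, and take any
\[
r_0\geq r_*:=\max\{\ell,\,C_0,\,R_0(1/H)\}.
\]
\emph{The constants $C$ below depend neither on $H$ nor on $r_0$.} Set $r_k:=2^kr_0$ and
\[
v_k:=T_{r_k}\cdots T_{r_0}\bb,\qquad e_0:=v_0,\qquad e_k:=(T_{r_k}-\Tb_{r_k})v_{k-1}\quad(k\geq1).
\]
By Lemma~\ref{l.local}, $e_k$ is $r_k$-local; in particular $|e_k|\leq C$. By (P1), $\E e_k$ is $\Zd$-periodic.

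With $v_{-1}:=\bb$, the resolvent identity reads $T_{r_n}v_{k-1}=4^{k-n}v_k+(1-4^{k-n})T_{r_n}v_k$ for $0\leq k\leq n$. Iterating it, we find deterministic weights such that
\begin{equation}\label{e.newton}
T_{r_n}\bb=\sum_{k=0}^np_{k,n}v_k,\qquad0\leq p_{k,n}\leq4^{k-n}.
\end{equation}

The next two lemmas are the two observations of the introduction. The first bounds the $v_k$ by the $e_j$. We state it for weighted sums, which produces the square root of the logarithm in dimension four.

\begin{lemma}\label{l.linear}
For all $\beta\in(0,1)$, $n\geq0$ and $p_0,\dots,p_n\geq0$,
\[
\Big\|\sum_{k=0}^np_kv_k\Big\|\leq C\Big(\sum_{k=0}^np_k^2\,2^{-kd}\Big)^{1/2}\sum_{j=0}^n2^{jd/2}\|e_j\|^\beta .
\]
\end{lemma}

\begin{proof}
Let $V:=\sum_kp_kv_k$ and $P:=(\sum_kp_k^22^{-kd})^{1/2}$, so that $p_k\leq2^{kd/2}P$. Iterating $v_k=\Tb_{r_k}v_{k-1}+e_k$ gives
\[
V=\sum_{j=0}^n\sum_{k=j}^np_kS_{k,j}e_j,\qquad S_{k,j}:=\Tb_{r_k}\cdots\Tb_{r_{j+1}},\quad S_{j,j}:=\mathrm{Id}.
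\]
For $k>j$, the operator $S_{k,j}$ is convolution with a deterministic probability density $K_{k,j}$, whose Fourier transform is $\prod_{i=j+1}^k(1+r_i^2\,\xi\cdot\Ab\xi)^{-1}\in(0,1]$.

\smallskip

\emph{Step 1.} The random error. Fix $j$. Each of the at most $d$ terms with $j\leq k<j+d$ satisfies
\[
\|p_kS_{k,j}(e_j-\E e_j)\|\leq2p_k\|e_j\|\leq CP2^{jd/2}\|e_j\|^\beta .
\]
For $k\geq j+d$, the last $d$ factors give $\widehat K_{k,j}(\xi)\leq(1+cr_k^2|\xi|^2)^{-d}$, and so $\int\widehat K_{k,j}\leq Cr_k^{-d}$. By Plancherel's theorem, the kernel $K:=\sum_{k=j+d}^np_kK_{k,j}$ satisfies
\[
\|K\|_{L^2}^2\leq C\sum_{k,l}p_kp_l\,r_{\max\{k,l\}}^{-d}
=Cr_0^{-d}\sum_{k,l}\frac{p_k}{2^{kd/2}}\,\frac{p_l}{2^{ld/2}}\,2^{-|k-l|d/2}\leq Cr_0^{-d}P^2 .
\]
Lemma~\ref{l.clt} now gives $\|K*(e_j-\E e_j)\|\leq CP2^{jd/2}\|e_j\|^\beta$. Summing over $j$, we see that $\|V-\E V\|$ obeys the bound in the statement.

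\smallskip

\emph{Step 2.} The deterministic error. By~\eqref{e.periodic},
\[
\osc\E V\leq C\sum_{j}\sum_{k\geq j}p_k2^{-(k-j)d}\|e_j\|\leq CP\sum_j2^{jd/2}\|e_j\|^\beta .
\]
Thus $\|V-m\|$ also obeys the bound, where $m$ is the constant matrix $\E V(0)$. Since resolvents commute, $T_Rv_k=T_{r_k}\cdots T_{r_0}(T_R\bb)$. By Proposition~\ref{p.qual} and~\eqref{e.bounded}, it follows that $\|T_RV\|_d\to0$ as $R\to\infty$. Using~\eqref{e.bounded} once more,
\[
|m|=\lim_{R\to\infty}\|T_R(V-m)\|_d\leq C\|V-m\| .
\]
Hence $\|V\|\leq C\|V-m\|$, which completes the proof.
\end{proof}

The second lemma shows that $e_k$ is smaller, by a power of the scale, than the preceding $v_j$.

\begin{lemma}\label{l.gain}
There exists $\alpha(s,d,\lambda,\Lambda)>0$ such that, if $k\geq0$ and $\|v_j\|\leq H2^{-jd/2}$ for all $0\leq j<k$, then
\[
\|e_k\|\leq CH2^{-k(d/2+\alpha)} .
\]
\end{lemma}

\begin{proof}
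Since $|e_k|\leq C$, we may assume $k\geq2$. Set $\gamma:=(2-s)/8$, so that $(1-2\gamma)/s>\frac12$. Let $i:=\lfloor\gamma k\rfloor<k$, $\rho:=r_i$ and $r:=r_k$.

\smallskip

\emph{Step 1.} We show that $\av{T_\rho\bb}_r$ is small with overwhelming probability. By~\eqref{e.newton}, the hypothesis and $d\geq2$,
\[
\|T_\rho\bb\|_d\leq C\sum_{j=0}^i4^{j-i}H2^{-j}\leq CH2^{-i}.
\]
We also have $\|T_\rho\bb\|_d\leq1/H$, because $\rho\geq R_0(1/H)$. The geometric mean of these two bounds is free of $H$:
\[
\|T_\rho\bb\|_d\leq C2^{-i/2}.
\]
Fix $x\in\Rd$ and let $X:=\av{T_\rho\bb}_r(x)^d=(\pi_r*|T_\rho\bb|^d)(x)$. Then $\E X\leq C2^{-id/2}$. The field $|T_\rho\bb|^d$ is $\rho$-local and $\|\pi_r\|_{L^2}\leq Cr^{-d/2}$. By Lemma~\ref{l.clt}, the variable $Y:=2^{id/2}|X-\E X|$ therefore satisfies
\[
\|Y\|_{\psi_2}\leq C2^{id/2}(\rho/r)^{d/2}\leq C2^{-(1-2\gamma)kd/2}.
\]
On the event $\{Y\leq1\}$ we have $\av{T_\rho\bb}_r(x)\leq C2^{-i/2}\leq C2^{-\gamma k/2}$.

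\smallskip

\emph{Step 2.} The conclusion. Note that $e_k=(T_r-\Tb_r)T_{r/2}v_{k-2}$ and $\rho/r\leq2^{-k/2}$. Using Proposition~\ref{p.onestep} on $\{Y\leq1\}$ and the bound $|e_k|\leq C$ on $\{Y>1\}$, we obtain
\[
|e_k(x)|\leq C\big(2^{-\gamma k/2}+2^{-\sigma k/2}\big)\av{v_{k-2}}_r(x)+CY^{2/s}.
\]
The definition of the norms gives $\|Y^{2/s}\|\leq C\|Y\|_{\psi_2}^{2/s}$. By~\eqref{e.bounded} and the hypothesis,
\[
\|e_k\|\leq C\big(2^{-\gamma k/2}+2^{-\sigma k/2}\big)H2^{-kd/2}+C2^{-(1-2\gamma)kd/s}.
\]
This is the claim, with $\alpha:=\min\{\frac\gamma2,\frac\sigma2,\frac{(1-2\gamma)d}s-\frac d2\}$.
\end{proof}

Combining the lemmas returns the bound on $v_k$ with a constant which is sublinear in $H$, and this closes the induction.

\begin{proposition}\label{p.decay}
One can choose $\beta\in(0,1)$ and $H\geq1$, depending only on $(s,d,\lambda,\Lambda)$, such that, for all $r_0\geq r_*$ and $n\geq0$,
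\[
\|v_n\|\leq H2^{-nd/2}\qquad\text{and}\qquad\sum_{j=0}^n2^{jd/2}\|e_j\|^\beta\leq CH^\beta .
\]
\end{proposition}

\begin{proof}
Define $\beta$ by $\beta(d/2+\alpha)=d/2+\alpha/2$. Suppose that $\|v_j\|\leq H2^{-jd/2}$ for all $0\leq j<n$, which is vacuous for $n=0$. Lemma~\ref{l.gain} applies to every $k\leq n$ and gives
\[
\sum_{j=0}^n2^{jd/2}\|e_j\|^\beta\leq CH^\beta\sum_{j\geq0}2^{-j\alpha/2}\leq CH^\beta .
\]
Lemma~\ref{l.linear}, with $p_n=1$ and all other weights zero, then gives $\|v_n\|\leq C_1H^\beta2^{-nd/2}$ for some $C_1(s,d,\lambda,\Lambda)\geq1$. The choice $H:=C_1^{1/(1-\beta)}$ completes the induction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.main}]
With $H$ fixed, $r_*$ depends only on $(s,d,\lambda,\Lambda,\ell)$, and we now allow $C$ the same dependence. Let $U:=T_{1/\ep}\bb$. By~\eqref{e.dictionary}, $\ep^2\phi_\ep-\tr(\Ab M)=\tr(MU)$.

We claim that $\|U\|\leq C\err(\ep)$. If $1/\ep<r_*$, this follows from $|U|\leq C$. Otherwise write $1/\ep=2^nr_0$ with $n\geq0$ and $r_0\in[r_*,2r_*)$, so that $\ep\leq2^{-n}\leq C\ep$. By~\eqref{e.newton}, Lemma~\ref{l.linear} and Proposition~\ref{p.decay},
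\[
\|U\|\leq C\,4^{-n}\Big(\sum_{k=0}^n2^{(4-d)k}\Big)^{1/2}\leq C\err(\ep).
\]

To include the supremum, note that $U=\ep^2T_1\bb+(1-\ep^2)T_1U$ by~\eqref{e.resolvent}. Lemma~\ref{l.T}(i) and~\eqref{e.slow} give $\sup_{B_{\sqrt d}}|U|\leq C\ep^2+C\av{U}_1(0)$. Hence, by~\eqref{e.bounded},
\[
\Big\|\sup_{B_{\sqrt d}}|U|\Big\|_{\psi_s}\leq C\err(\ep).
\]
This holds for every $s\in(1,2)$. Using it with an exponent strictly larger than the one in the theorem absorbs the constant $C$ and gives the stated exponential moment.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AFL} S.~Armstrong, B.~Fehrman and J.~Lin. Green function and invariant measure estimates for nondivergence form elliptic homogenization. arXiv:2211.13279.

\bibitem{AKM} S.~Armstrong, T.~Kuusi and J.-C. Mourrat. The additive structure of elliptic homogenization. \emph{Invent. Math.}, 208:999--1154, 2017.

\bibitem{AL} S.~Armstrong and J.~Lin. Optimal quantitative estimates in stochastic homogenization for elliptic equations in nondivergence form. \emph{Arch. Ration. Mech. Anal.}, 225:937--991, 2017. arXiv:1602.03813.

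\bibitem{AS} S.~Armstrong and C.~K. Smart. Quantitative stochastic homogenization of elliptic equations in nondivergence form. \emph{Arch. Ration. Mech. Anal.}, 214:867--911, 2014.

\bibitem{CS} L.~A. Caffarelli and P.~E. Souganidis. Rates of convergence for the homogenization of fully nonlinear uniformly elliptic pde in random media. \emph{Invent. Math.}, 180:301--360, 2010.

\bibitem{CSW} L.~A. Caffarelli, P.~E. Souganidis and L.~Wang. Homogenization of fully nonlinear, uniformly elliptic and parabolic partial differential equations in stationary ergodic media. \emph{Comm. Pure Appl. Math.}, 58:319--361, 2005.

\bibitem{E} L.~C. Evans. Periodic homogenisation of certain fully nonlinear partial differential equations. \emph{Proc. Roy. Soc. Edinburgh Sect. A}, 120:245--265, 1992.

\bibitem{GiT} D.~Gilbarg and N.~S. Trudinger. \emph{Elliptic partial differential equations of second order}. Classics in Mathematics. Springer, Berlin, 2001.

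\bibitem{GO} A.~Gloria and F.~Otto. The corrector in stochastic homogenization: optimal rates, stochastic integrability, and fluctuations. arXiv:1510.08290.

\bibitem{GT1} X.~Guo and H.~V. Tran. Stochastic integrability of heat-kernel bounds for random walks in a balanced random environment. arXiv:2209.14293.

\bibitem{GT2} X.~Guo and H.~V. Tran. Optimal convergence rates in stochastic homogenization in a balanced random environment. arXiv:2301.01267.

\bibitem{HM} J.~Huang and Y.~Ma. Quantitative homogenization and large-scale regularity for nondivergence-form equations under a critical ellipticity moment. arXiv:2609.38849.

\bibitem{K} N.~V. Krylov. \emph{Controlled diffusion processes}. Springer, New York, 1980.

\bibitem{PV} G.~C. Papanicolaou and S.~R.~S. Varadhan. Diffusions with random coefficients. In \emph{Statistics and probability: essays in honor of C.~R. Rao}, pages 547--552. North-Holland, Amsterdam, 1982.

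\bibitem{S} B.~Sirakov. Boundary Harnack estimates and quantitative strong maximum principles for uniformly elliptic PDE. \emph{Int. Math. Res. Not.}, 2018(24):7457--7482, 2018. arXiv:1608.01359.

\bibitem{Y} V.~V. Yurinski\u{\i}. Averaging of second-order nondivergent equations with random coefficients. \emph{Sibirsk. Mat. Zh.}, 23(2):176--188, 1982.

\end{thebibliography}

\end{document}
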